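\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf\Large Brezis--Seeger--Van Schaftingen--Yung-Type
Characterization of Ball Banach Sobolev Spaces:
Critical Exponents and Optimal Assumptions
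\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 46E30, 42B25, 26D10.\endgraf
{\it Key words and phrases.} ball Banach function space,
rearrangement-invariant space, difference quotient, critical exponent,
bounded variation, $(\varepsilon,\infty)$-domain.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q\in(0,\infty)$, $\gamma\in\R\setminus\{0\}$,
$q_*:=\max\{1,\frac{nq}{n+q}\}$, $X$ be a ball Banach function space, and
$\Omega$ be $\Rn$ or an $(\varepsilon,\infty)$-domain. We prove that
$$
\sup_{\lambda>0}\lambda\left\|\left[\int_{\{y\in\Omega:\
|f(\cdot)-f(y)|>\lambda|\cdot-y|^{1+\frac\gamma q}\}}
|\cdot-y|^{\gamma-n}\,dy\right]^{\frac1q}\right\|_{X(\Omega)}
\sim\|\,|\nabla f|\,\|_{X(\Omega)},
$$
and that the left-hand side characterizes $\dot W^{1,X}(\Omega)$ among all
measurable functions, as soon as the Hardy--Littlewood maximal operator is
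bounded on $X^{1/q_*}$. No absolute continuity, convexity, or condition on an
associate space is needed. We also settle the critical case: for $X=L^p$,
$1<p<n$, and $q=\frac{np}{n-p}$, the formula holds if and only if
$\gamma\ne-q$. More generally, for every $q$ and $\gamma$ we determine all
rearrangement-invariant spaces in which the formula holds on $\Rn$.
The main tool is a version of the Cohen--Dahmen--Daubechies--DeVore
inequality at the critical Sobolev exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\Rn$ be an open set. The Gagliardo semi-norm measures
smoothness of order $s\in(0,1)$ by differences alone, but it degenerates at
$s=1$. Bourgain et al.\ \cite{bbm} recovered the gradient from it by a
renormalized limit. Brezis et al.\ \cite{bvy,bsvy} instead kept $s=1$ and
passed to a weak norm; see also Nguyen \cite{ng}. To describe this, fix
$q\in(0,\infty)$ and $\gamma\in\R\setminus\{0\}$. For a measurable
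$f:\Omega\to\R$, $\lambda\in(0,\infty)$, and $x\in\Omega$, let
$$
\Phi_{\lambda,\Omega}f(x):=\lambda\left[\int_{\{y\in\Omega:\
|f(x)-f(y)|>\lambda|x-y|^{1+\frac\gamma q}\}}|x-y|^{\gamma-n}\,dy\right]^{\frac1q}
$$
and, for a function space $X$, let
$[f]_{X(\Omega)}:=\sup_{\lambda>0}\|\Phi_{\lambda,\Omega}f\|_{X(\Omega)}$.
The Brezis--Seeger--Van Schaftingen--Yung formula \cite{bsvy} is the equivalence
\begin{equation}\label{bsvy}
[f]_{X(\Omega)}\sim\|\,|\nabla f|\,\|_{X(\Omega)}
\end{equation}
for $X=L^q$ and $\Omega=\Rn$, where either $q>1$, or $q=1$ and
$\gamma\notin[-1,0]$.

Dai et al.\ \cite{dlyyz} and Zhu et al.\ \cite{zyy1} carried \eqref{bsvy} over
to the ball Banach function spaces of Sawano et al.\ \cite{shyy}. The basic
assumption in this line of work is that, for some $p\in[1,\infty)$,
\begin{equation}\label{old}
X^{1/p}\text{ is a ball Banach function space and }
\M\text{ is bounded on }(X^{1/p})',
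\end{equation}
where $\M$ is the Hardy--Littlewood maximal operator. Our starting point is
the result of Zhu, Yang, and Yuan \cite[Theorems 3.1 and 3.12]{zyy} that, on
$\Rn$ and on $(\varepsilon,\infty)$-domains, a locally integrable $f$ belongs
to $\dot W^{1,X}(\Omega)$ exactly when $[f]_{X(\Omega)}<\infty$. They assume
\eqref{old} with $p=q$, that both $X$ and $X'$ have absolutely continuous
norms and, if $p=1$, that $\M$ is bounded on $X$.

Later, Li et al.\ \cite{lyyzz} and Hu et al.\ \cite[Theorem 1.1]{hlyyz} proved
\eqref{bsvy} for $f\in\dot W^{1,X}(\Rn)$ under \eqref{old} and the strict
inequality
\begin{equation}\label{strict}
n\left(\frac1p-\frac1q\right)<1,
\end{equation}
with $\gamma\notin[-q,0]$ if $p=1$. The accompanying characterization
\cite[Theorem 1.3]{hlyyz} requires in addition that $p,q>1$ and that $X$ and
$X'$ have absolutely continuous norms. For recent weighted estimates, see
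P\'erez et al.\ \cite{pssy} and Geng et al.\ \cite{gyyz}; for lower bounds
and $\Gamma$-limits when $X=L^q$, see \cite{pic,lyyyz}.

In this article we remove the structural assumptions, reach equality in
\eqref{strict}, and show that the resulting conditions are necessary for
rearrangement-invariant spaces. Let
$$
q_*:=\max\left\{1,\frac{nq}{n+q}\right\}.
$$
Call $\gamma$ \emph{exceptional} if $\gamma=-q$, or if $q_*=1$ and
$\gamma\in[-q,0)$. Call every other $\gamma\ne0$ \emph{regular}.
The main results are as follows.
\begin{enumerate}
\item[(a)] The lower estimate needs no assumption. For any ball Banach function
space, open set, and measurable $f$, finiteness of $[f]_{X(\Omega)}$ forces
$Df$ to be a measure whose natural $X$-norm is at most $C[f]_{X(\Omega)}$
(Theorem \ref{lower}).
\item[(b)] On $\Rn$ and on $(\varepsilon,\infty)$-domains, both \eqref{bsvy}
and the characterization of $\dot W^{1,X}(\Omega)$ hold whenever $\M$ is
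bounded on $X^{1/q_*}$ (Theorem \ref{main}). This contains the two
characterizations quoted above for first-order derivatives, and it covers
non-reflexive spaces such as $L^{r,1}$, $L^{r,\infty}$, and $L^\infty$.
\item[(c)] For regular $\gamma$, formula \eqref{bsvy} also holds under
\eqref{old} with $p=q_*$, which allows equality in \eqref{strict}, and in every
interpolation space between $L^{q_*}$ and $L^\infty$. The functions with
$[f]_{X(\Omega)}<\infty$ are again identified exactly (Theorem \ref{main}).
\item[(d)] Let $X$ be rearrangement invariant and $\Omega=\Rn$. For regular
$\gamma$, formula \eqref{bsvy} holds if and only if $X$ is an interpolation
space between $L^{q_*}$ and $L^\infty$, which is no restriction when $q_*=1$.
For exceptional $\gamma$, it holds if and only if $\M$ is bounded on
$X^{1/q_*}$ (Theorem \ref{ri}).
\end{enumerate}
For spaces that are not rearrangement invariant we obtain only sufficient
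conditions for the upper estimate. Proposition \ref{example} shows that they
are not necessary in that generality.

The principal new ingredient is a dyadic inequality at the critical Sobolev
exponent (Theorem \ref{pack}). For the lower estimate, an average over
$\lambda$ and over scales replaces the Bourgain--Brezis--Mironescu formula and
the weak compactness used in \cite{zyy}. Several other ideas are borrowed.
Bounding the subcritical functional by a maximal function goes back to
\cite{ng,bvy,dm}, and telescoping over shifted dyadic grids is used in
\cite{dlyyz,lyyzz}. The case $p=1$ of Theorem \ref{pack} adapts Maz'ya's
truncation method and the good cubes of Cohen et al.\ \cite{cddd}; medians and
truncations also appear in a related dyadic estimate in \cite{gyyz}. We use
the extension operator of Jones \cite{jones}, and the Cantor-type examples
are modelled on those in \cite{bsvy}.

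Section \ref{s2} contains the definitions and the assumptions. In Section
\ref{s3} we state the main theorem, prove the lower and the upper estimates,
and then treat necessity. Section \ref{s4} gives applications, including
answers to three endpoint questions from \cite[Section 4]{zyy}.

We close with the notation. Functions are real-valued. We write
$A\lesssim B$ if $A\le CB$ with $C$ independent of $\lambda$ and of the
functions and cubes involved, and $A\sim B$ if $A\lesssim B\lesssim A$.
Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$,
and $\av uE:=|E|^{-1}\int_Eu$. We let $\M u(x):=\sup_{Q\ni x}\av{|u|}Q$,
$\M_ru:=[\M(|u|^r)]^{1/r}$, and $\Phi_\lambda:=\Phi_{\lambda,\Rn}$.
Throughout,
$$
\beta:=\gamma/q\ne0\quad\text{and}\quad b:=1+\beta.
$$
We use standard facts on Banach function spaces from \cite{bs}, on maximal
functions and weights from \cite{gr}, and on $BV$ functions from \cite{afp}.

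\section{Ball Banach Function Spaces and Related Sobolev Spaces}\label{s2}

\begin{definition}
A \emph{ball Banach function space} is a Banach space $X$ of measurable
functions on $\Rn$, with $\|u\|_X:=\infty$ for $u\notin X$, such that
$|u|\le|v|$ implies $\|u\|_X\le\|v\|_X$; $0\le u_j\uparrow u$ implies
$\|u_j\|_X\uparrow\|u\|_X$; and, for any ball $B$, $\one_B\in X$ and
$\int_B|u|\le C_B\|u\|_X$.
\end{definition}

The \emph{associate space} $X'$, with
$\|w\|_{X'}:=\sup_{\|u\|_X\le1}\int|uw|$, is again a ball Banach function
space, and $X''=X$ with equal norms. We set
$\|u\|_{X^{1/p}}:=\|\,|u|^{1/p}\|_X^p$, so $\M$ is bounded on $X^{1/p}$ if and
only if $\M_p$ is bounded on $X$. The norm $\|u\|_{X(\Omega)}$ is the $X$-norm
of the zero extension of $u$. The space $X$ is \emph{rearrangement invariant}
if $\|u\|_X$ depends only on the distribution function $d_u(s):=|\{|u|>s\}|$.

\begin{definition}
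The space $\dot W^{1,X}(\Omega)$ consists of all $f\in W^{1,1}_\loc(\Omega)$
with $|\nabla f|\in X(\Omega)$. For $f\in BV_\loc(\Omega)$, let
$$
\|Df\|_{X(\Omega)}:=\sup\left\{\int_\Omega\phi\,d|Df|:\
0\le\phi\in C_{\rm c}(\Omega),\ \|\phi\|_{X'}\le1\right\},
$$
and let $\|Df\|_{X(\Omega)}:=\infty$ for any other measurable $f$.
\end{definition}

The following condition will exclude a singular part of $Df$: for any ball $B$,
\begin{equation}\label{ac}
\sup\{\|\one_E\|_{X'}:\ E\subset B,\ |E|\le\delta\}\to0
\quad\text{as }\delta\to0^+.
\end{equation}

\begin{definition}
Let $p\in[1,\infty)$. We call $X$ \emph{$p$-monotone} if
$\|u\|_X\lesssim\|g\|_X$ for all measurable $u,g\ge0$ such that
\begin{equation}\label{tail}
\int_{\{u>s\}}u^p\le\int_{\{g>s\}}g^p\quad\text{for any }s\in(0,\infty).
\end{equation}
\end{definition}

\begin{remark}\label{mono}
Condition \eqref{tail} implies $\int(u^p-s)_+\le\int(2g^p-s)_+$ for all $s>0$.
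Conversely, if $\int(u^p-s)_+\le\int(g^p-s)_+$ for all $s>0$, then
$2^{-1/p}u$ and $g$ satisfy \eqref{tail}. Thus, in terms of decreasing
rearrangements, $X$ is $p$-monotone if and only if
$\|u\|_X\lesssim\|g\|_X$ whenever $\int_0^t(u^*)^p\le\int_0^t(g^*)^p$ for all
$t>0$. By the theorem of Lorentz and Shimogaki \cite{ls}, this says that $X$
is an interpolation space between $L^p$ and $L^\infty$. The proofs below use
only \eqref{tail} and the fact that every rearrangement-invariant $X$ is
$1$-monotone \cite[Chapter 2, Theorem 4.6]{bs}.
\end{remark}

\begin{assumption}\label{ass}
The space $X$ is a ball Banach function space and at least one of the
following holds:
\begin{enumerate}
\item[(H1)] $\M$ is bounded on $X^{1/q_*}$, which may be only quasi-normed;
\item[(H2)] $\gamma$ is regular and \eqref{old} holds with $p=q_*$;
\item[(H3)] $\gamma$ is regular and $X$ is $q_*$-monotone.
\end{enumerate}
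\end{assumption}

These conditions enter through the next lemma. Part (i) is a known
self-improvement property \cite{lo}, and (ii) is the usual duality argument.

\begin{lemma}\label{transfer}
Let $X$ be a ball Banach function space, $p\in[1,\infty)$, and $u,g\ge0$.
\begin{enumerate}
\item[\rm(i)] If $\M$ is bounded on $X^{1/p}$, then $\M_r$ is bounded on $X$
for some $r>p$.
\item[\rm(ii)] If \eqref{old} holds and $\int u^pw\le\int g^p\M w$ for all
$0\le w\in L^1_\loc(\Rn)$, then $\|u\|_X\lesssim\|g\|_X$.
\item[\rm(iii)] Let $X$ be $p$-monotone. Suppose that, for any $s>0$ with
$\int_{\{g>s\}}g^p<\infty$, there is $v_s\ge0$ with $u\le s+v_s$ and
$\int v_s^p\le\int_{\{g>s\}}g^p$. Then $\|u\|_X\lesssim\|g\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $A$ be the norm of $\M$ on $X^{1/p}$, $g\in X$, and
$w:=\sum_{k\ge0}(2A)^{-k}\M^k(g^p)$. Then $g^p\le w$, $\M w\le2Aw$, and
$\|w^{1/p}\|_X\le\sum_k2^{-k/p}\|g\|_X$. By the reverse H\"older inequality
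for $A_1$ weights, $\M_{1+\epsilon}w\lesssim w$ with $\epsilon>0$ depending
only on $n$ and $A$. Hence $\M_{p(1+\epsilon)}g\lesssim w^{1/p}$.
For (ii), take the supremum over $w$ in the unit ball of $(X^{1/p})'$.
For (iii), note that $u/2\le v_s$ on $\{u/2>s\}$, so $u/2$ and $g$ satisfy
\eqref{tail}.
\end{proof}

\begin{remark}
Recall the Fefferman--Stein inequality
$\int(\M_rg)^pw\lesssim\int|g|^p\M w$ for $r<p$. With Lemma
\ref{transfer}(ii), it shows that \eqref{old} implies (H1) whenever $p>q_*$.
This is the case if $p>1$ and \eqref{strict} holds, in particular if $p=q>1$.
If $p=q=1$, then (H1) is among the assumptions of \cite[Theorem 3.1]{zyy}.
If $p=1$ and $\gamma\notin[-q,0]$, then \eqref{old} and \eqref{strict}
imply (H2).
\end{remark}

\begin{lemma}\label{avg}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[\rm(i)] Let $Q_i$ be countably many cubes and $V_i,S_i\subset Q_i$
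measurable sets with $\sum_i\one_{V_i}\le K$ and $\sum_i\one_{S_i}\le K$. Then
$Tg:=\sum_i\one_{V_i}|Q_i|^{-1}\int_{S_i}|g|$ is bounded on $X$ and on $X'$,
with norms depending on the sets only through $K$.
\item[\rm(ii)] $X\subset L^{q_*}_\loc(\Rn)$. If {\rm(H1)} holds or $q_*>1$,
then \eqref{ac} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:=q_*$ and $g\ge0$. We have $Tg\le K\M_pg$,
$Tg\le Ks+T(g\one_{\{g>s\}})$ and, by H\"older's inequality,
$$
\int(Tg)^pw\le K^{p-1}\sum_i\av w{Q_i}\int_{S_i}g^p\le K^p\int g^p\M w.
$$
So $T$ is bounded on $X$ in each of the three cases, by Lemma \ref{transfer}.
Its adjoint has the same form, which gives the bound on $X'$.

The same argument bounds $g\mapsto\av{g^p}Q^{1/p}\one_Q$ on $X$ for any cube
$Q$. Thus $\|g\|_{L^p(Q)}\le C_Q\|g\|_X$. Under (H1), Lemma \ref{transfer}(i)
gives this with some $r>p$ in place of $p$. Any such bound with an exponent
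larger than $1$ implies \eqref{ac}, by H\"older's inequality.
\end{proof}

Finally, we record three properties of the functional. By inclusion of level
sets, polar coordinates, and Fatou's lemma, respectively,
\begin{gather}
\Phi_\lambda(f_1+f_2)\lesssim\Phi_{\lambda/2}f_1+\Phi_{\lambda/2}f_2,
\qquad\Phi_\lambda f\lesssim\operatorname{Lip}(f),\label{elem}\\
[f]_{X(\Omega)}\le\liminf_{j\to\infty}[f_j]_{X(\Omega)}
\quad\text{if }f_j\to f\text{ almost everywhere in }\Omega.\label{fatou}
\end{gather}

\section{Characterization of Ball Banach Sobolev Spaces}\label{s3}

Let $\varepsilon\in(0,1]$. An open set $\Omega$ is an
\emph{$(\varepsilon,\infty)$-domain} if any two distinct points
$x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most
$|x-y|/\varepsilon$ whose points $z$ satisfy
$\dist(z,\partial\Omega)\ge\varepsilon|x-z||y-z|/|x-y|$.
The following is the main theorem.

\begin{theorem}\label{main}
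Let $q\in(0,\infty)$, $\gamma\in\R\setminus\{0\}$, and $\Omega$ be $\Rn$ or an
$(\varepsilon,\infty)$-domain. Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[\rm(i)] For any measurable $f:\Omega\to\R$,
$[f]_{X(\Omega)}\sim\|Df\|_{X(\Omega)}$. If $f\in W^{1,1}_\loc(\Omega)$, then
\eqref{bsvy} holds. The constants are independent of $f$.
\item[\rm(ii)] Suppose that {\rm(H1)} holds, or $q_*>1$, or \eqref{ac} holds.
Then a measurable $f$ belongs to $\dot W^{1,X}(\Omega)$ if and only if
$[f]_{X(\Omega)}<\infty$.
\end{enumerate}
\end{theorem}

In what follows, $m_Q$ is a fixed median of $f$ on a cube $Q$; that is, each
of $Q\cap\{f>m_Q\}$ and $Q\cap\{f<m_Q\}$ has measure at most $|Q|/2$. Since
$|m_Q-c|\le2\av{|f-c|}Q$ for any $c\in\R$, medians may replace means in
Poincar\'e inequalities, and $m_Q\to f(x)$ as $Q\ni x$ shrinks to a Lebesgue
point $x$.

\subsection{Lower Estimate on Arbitrary Open Sets}

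\begin{theorem}\label{lower}
Let $q\in(0,\infty)$, $\gamma\ne0$, $X$ be any ball Banach function space, and
$\Omega$ be any open set. If $f$ is measurable and $[f]_{X(\Omega)}<\infty$,
then $f\in BV_\loc(\Omega)$ and
$\|Df\|_{X(\Omega)}\le C_{(n,q,\gamma)}[f]_{X(\Omega)}$. The density
$\nabla f$ of the absolutely continuous part of $Df$ satisfies
\begin{equation}\label{const}
\left[\frac1{|\gamma|}\int_{\mathbb S^{n-1}}|\omega_1|^q\,d\omega\right]^{\frac1q}
\|\,|\nabla f|\,\|_{X(\Omega)}\le[f]_{X(\Omega)}.
\end{equation}
If \eqref{ac} holds, then $f\in\dot W^{1,X}(\Omega)$.
\end{theorem}

\begin{proof}
Fix $0\le\phi\in C_{\rm c}(\Omega)$ and let
$K:=\|\phi\|_{X'}[f]_{X(\Omega)}$, so that
$\int\phi\,\Phi_{\lambda,\Omega}f\le K$ for all $\lambda$. We first show that
$f\in L^1_\loc(\Omega)$ and, for $i\in\{1,\ldots,n\}$,
\begin{equation}\label{test}
\left|\int f\,\partial_i\zeta\right|\lesssim K\quad
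\text{if }\zeta\in C^\infty_{\rm c}(\{\phi>0\})\text{ and }|\zeta|\le\phi.
\end{equation}

\emph{Step 1) Bounded $f$.} Let $r_k:=2^{-k}$, with $k$ so large that
$B(x,r_k)\subset\Omega$ for all $x\in\supp\phi$. For such $x$, let $u_k(x)$ be
the least $t\ge0$ with
$$
|\{y\in B(x,r_k):\ |f(x)-f(y)|>tr_k\}|\le2^{-n-2}|B(x,r_k)|.
$$
Then $u_k\le2^{k+1}\sup|f|$. If $x,x'\in\supp\phi$ and $|x-x'|\le r_k/2$, the
two exceptional sets cannot cover $B(x,r_k/2)$. Hence
\begin{equation}\label{haj}
|f(x)-f(x')|\le r_k[u_k(x)+u_k(x')].
\end{equation}

Let $t_k:=16^{|b|}\lambda r_k^\beta$. If $u_k(x)>t_k$, then the points $y$ with
$r_k/16\le|x-y|<r_k$ and $|f(x)-f(y)|>t_kr_k$ fill a set of measure at least
$2^{-n-3}|B(x,r_k)|$. For these points $t_kr_k\ge\lambda|x-y|^b$, and so
$t_k\lesssim\Phi_{\lambda,\Omega}f(x)$. Since $\{t_k\}$ is geometric with
ratio different from $1$, we obtain
$\sum_kt_k\one_{\{u_k>t_k\}}\lesssim\Phi_{\lambda,\Omega}f$. Therefore
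$$
\sum_kt_k\int_{\{u_k>t_k\}}\phi\lesssim K\quad\text{for any }\lambda>0.
$$
Let $L:=2|\beta|+3$ and $N$ be a large integer. Integrate against
$d\lambda/\lambda$ over $2^{-LN}\le16^{|b|}\lambda\le2^{LN}$. For $N<k\le2N$,
the variable $t_k$ then covers $[2^{-3N},2^{3N}]$, and $u_k\le2^{3N}$. Thus
$$
\frac1N\sum_{k=N+1}^{2N}\int\phi u_k\lesssim K+2^{-3N}\int\phi,
\quad\text{and hence}\quad\liminf_{k\to\infty}\int\phi u_k\lesssim K.
$$
Let $h:=r_k/2$. For large $k$ we have $|\zeta|\le2\phi(\cdot+he_i)$, so
\eqref{haj} gives
$$
\left|\int\zeta(x)\frac{f(x+he_i)-f(x)}h\,dx\right|\le6\int\phi u_k.
$$
Taking the lower limit in $k$ proves \eqref{test}. In particular,
$f\in BV_\loc(\Omega)$ and $\int\phi\,d|Df|\lesssim K$.

\emph{Step 2) General $f$.} The truncations $f_j:=\max\{-j,\min\{f,j\}\}$
satisfy $[f_j]_{X(\Omega)}\le[f]_{X(\Omega)}$. Let $Q\Subset\Omega$ be a cube.
For $j>|m_Q|$, the number $m_Q$ is also a median of $f_j$. By Step 1 and the
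Poincar\'e inequality, $\int_Q|f_j-m_Q|$ is bounded in $j$. Hence
$f\in L^1_\loc(\Omega)$ and \eqref{test} passes to the limit. This gives
$f\in BV_\loc(\Omega)$ and $\|Df\|_{X(\Omega)}\lesssim[f]_{X(\Omega)}$.

\emph{Step 3) The two parts of $Df$.} For almost every $x$, the functions
$z\mapsto[f(x+rz)-f(x)]/r$ converge in $L^1_\loc$ to $\nabla f(x)\cdot z$ as
$r\to0^+$ \cite[Theorem 3.83]{afp}. Take $\lambda=r^{-\beta}$ and substitute
$y=x+rz$. Fatou's lemma gives
$$
\liminf_{r\to0^+}[\Phi_{r^{-\beta},\Omega}f(x)]^q
\ge\int_{\{|\nabla f(x)\cdot z|>|z|^b\}}|z|^{\gamma-n}\,dz
=\frac1{|\gamma|}\int_{\mathbb S^{n-1}}|\nabla f(x)\cdot\omega|^q\,d\omega.
$$
The Fatou property of $X$ now yields \eqref{const}.

Assume \eqref{ac} and let $Z\subset\Omega$ be a compact null set. Choose
$\phi_j\in C_{\rm c}(\Omega)$ supported in the $1/j$-neighborhood of $Z$ with
$\one_Z\le\phi_j\le1$. Then
$|Df|(Z)\le\|\phi_j\|_{X'}\|Df\|_{X(\Omega)}\to0$. By inner regularity, $Df$
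is absolutely continuous, and so $f\in\dot W^{1,X}(\Omega)$.
\end{proof}

\subsection{Upper Estimate on $\Rn$}

The aim of this subsection is the following inequality. For $p=q$ and
$\gamma\notin[-n,0]$, it is due to P\'erez et al.\ \cite{pssy}.

\begin{theorem}\label{fs}
Let $q\in(0,\infty)$, $\gamma\ne0$, and $p\in[q_*,\infty)$. If $p=q_*$, assume
that $\gamma$ is regular. Then, for any $f\in W^{1,1}_\loc(\Rn)$,
$0\le w\in L^1_\loc(\Rn)$, and $\lambda>0$,
$$
\int_{\Rn}(\Phi_\lambda f)^pw\le C_{(n,p,q,\gamma)}\int_{\Rn}|\nabla f|^p\,\M w.
$$
\end{theorem}

By Theorem \ref{lorentz}, this fails for all other $p\ge1$ and $\gamma\ne0$,
even when $w\equiv1$.

Throughout this subsection, $f\in W^{1,1}_\loc(\Rn)$ and $g:=|\nabla f|$.
For a cube $Q$, let
$$
h_Q:=\lambda\ell(Q)^b,\quad t_Q:=\lambda\ell(Q)^\beta,\quad
G_Q=G_Q(\lambda):=\{x\in Q:\ |f(x)-m_Q|>h_Q\},\quad a_Q:=\frac{|G_Q|}{|Q|}.
$$
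We use the $3^n$ shifted dyadic grids
$\D^\alpha:=\{2^k[m+[0,1)^n+(-1)^k\alpha]:\ k\in\mathbb Z,\ m\in\mathbb Z^n\}$,
$\alpha\in\{0,\frac13,\frac23\}^n$. Every ball lies in a cube of comparable
size from one of them. The Poincar\'e inequality gives
$|m_P-m_R|\le C_0\ell(R)\av gR$ when $P$ is a child of $R$, where
$C_0=C_0(n)\ge1$. Hence, for cubes $P\subset Q$ of one grid and any Lebesgue
point $x\in Q$,
\begin{equation}\label{tele}
|m_P-m_Q|\le C_0\sum_{P\subsetneq R\subset Q}\ell(R)\av gR,\qquad
|f(x)-m_Q|\le C_0\sum_{x\in R\subset Q}\ell(R)\av gR.
\end{equation}
We first reduce the functional to the dyadic model
$S^\alpha_\lambda f:=(\sum_{Q\in\D^\alpha}t_Q^qa_Q\one_Q)^{1/q}$.

\begin{lemma}\label{disc}
For any $\lambda>0$ there are $\lambda_0,\lambda_1,\ldots>0$ such that
$\Phi_\lambda f\lesssim\sup_{\alpha,j}2^{-j/4}S^\alpha_{\lambda_j}f$ almost
everywhere.
\end{lemma}

\begin{proof}
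Two distinct points $x,y$ lie in some $Q\in\bigcup_\alpha\D^\alpha$ with
$\ell(Q)\sim|x-y|$. Let $\mu:=c\lambda$ with $c=c(n,b)>0$ small. If
$|f(x)-f(y)|>\lambda|x-y|^b$, then $x$ or $y$ belongs to $G_Q(\mu)$. Thus
\begin{equation}\label{split}
(\Phi_\lambda f)^q\lesssim\sum_\alpha(S^\alpha_\mu f)^q
+\sum_\alpha\sum_{Q\in\D^\alpha}[\mu\ell(Q)^\beta]^q\one_{G_Q(\mu)}.
\end{equation}
Let $x\in G_Q(\mu)$ be a Lebesgue point, and let $Q_j$ be the descendant of
$Q$ of generation $j$ that contains $x$. Since
$\frac14\sum_{j\ge0}2^{-j/2}<1$, there is $j\ge0$ with
$$
|m_{Q_{j+1}}-m_{Q_j}|>\tfrac142^{-j/2}\mu\ell(Q)^b=\mu_j\ell(Q_j)^b,
\qquad\mu_j:=\tfrac142^{jb-j/2}\mu.
$$
Then $G_{Q_j}(\mu_j)$ contains at least half of $Q_{j+1}$. Moreover,
$\mu\ell(Q)^\beta=4\cdot2^{-j/2}\mu_j\ell(Q_j)^\beta$, and $Q$ is determined by
$j$ and $Q_j$. So the last term in \eqref{split} is at most a constant times
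$\sum_{\alpha,j}2^{-jq/2}(S^\alpha_{\mu_j}f)^q$. The lemma follows with
$\lambda_0:=\mu$ and $\lambda_{j+1}:=\mu_j$.
\end{proof}

Since $\beta\ne0$, summing two geometric series gives, for any $A\ge0$ and $s>q$,
\begin{equation}\label{geo}
\sum_{x\in Q\in\D^\alpha}t_Q^q\min\{1,(A/t_Q)^s\}\lesssim A^q.
\end{equation}

\begin{lemma}\label{point}
If $s\in[1,\infty)$ and $s>q$, then, for almost every $x$,
\begin{equation}\label{sharp}
\Phi_\lambda f(x)\lesssim\sup_{Q\ni x}\,\inf_{c\in\R}
\frac{\av{|f-c|^s}Q^{1/s}}{\ell(Q)}.
\end{equation}
In particular, $\Phi_\lambda f\lesssim\M_rg$ almost everywhere for any $r>q_*$.
\end{lemma}

\begin{proof}
Let $A$ be the right-hand side of \eqref{sharp}. By Chebyshev's inequality,
$a_Q\lesssim\min\{1,(A/t_Q)^s\}$ for $Q\ni x$, whatever the value of $\lambda$.
Now use \eqref{geo} and Lemma \ref{disc}. If $r>q_*$, we can choose $s$ with
$\frac1s\ge\frac1r-\frac1n$ and apply the Sobolev--Poincar\'e inequality.
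\end{proof}

The critical case rests on the next inequality, in which $0^0:=0$.

\begin{theorem}\label{pack}
Let either $p\in(1,n)$ and $b\notin\{0,1\}$, or $p=1$ and $b\notin[0,1]$. Then,
for any $Q_0\in\D^\alpha$ and $\lambda>0$,
$$
\sum_{Q\in\D^\alpha,\,Q\subset Q_0}h_Q^p|G_Q|^{1-\frac pn}
\le C_{(n,p,b)}\int_{Q_0}g^p.
$$
\end{theorem}

\begin{proof}
All cubes in this proof are dyadic subcubes of $Q_0$. Terms with $|G_Q|=0$
are discarded.

\emph{Case 1) $p\in(1,n)$.} Fix $\delta>0$ with
$\eta:=\min\{n-p-\delta p,\ p-\delta p-\delta\}>0$, and $c>0$ with
$C_0c\sum_{\nu\in\mathbb Z}2^{-\delta|\nu|}\le1$. Let $\rho_Q$ be the power of
$2$ with $\rho_Q^n\le|G_Q|<(2\rho_Q)^n$. For $\nu\in\mathbb Z$, let $H_{Q,\nu}$
be the union of all cubes $P\subset Q$ such that
$$
\ell(P)=2^\nu\rho_Q\quad\text{and}\quad\ell(P)\av gP>c2^{-\delta|\nu|}h_Q.
$$
By \eqref{tele}, the sets $H_{Q,\nu}$ cover $G_Q$ up to a null set. We can
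therefore choose $\nu=\nu(Q)$ with $|H_{Q,\nu}|\ge c2^{-\delta|\nu|}\rho_Q^n$.
Let
$$
d_Q:=2^\nu\rho_Q\le\ell(Q)\quad\text{and}\quad s_Q:=c2^{-\delta|\nu|}h_Q/d_Q.
$$
Since $H_{Q,\nu}$ contains a cube of side $d_Q$, it has a subset $H_Q$ with
\begin{equation}\label{HQ}
|H_Q|=\max\{c2^{-\delta|\nu|}\rho_Q^n,\ d_Q^n\}\le2^{n|\nu|}d_Q^n.
\end{equation}
Using the first term of the maximum if $\nu<0$ and the second if $\nu\ge0$,
we find that
\begin{equation}\label{gain}
h_Q^p|G_Q|^{1-\frac pn}\sim h_Q^p\rho_Q^{n-p}\lesssim2^{-\eta|\nu|}s_Q^p|H_Q|.
\end{equation}

For $\nu,i\in\mathbb Z$, let
$\F_{\nu,i}:=\{Q:\ \nu(Q)=\nu,\ 2^i\le s_Q<2^{i+1}\}$. With
$\kappa:=c2^{-\delta|\nu|-i}\lambda$, any $Q\in\F_{\nu,i}$ satisfies
\begin{equation}\label{dQ}
\tfrac12\kappa\,\ell(Q)^b<d_Q\le\kappa\,\ell(Q)^b.
\end{equation}
Let $\mathcal R_i$ be the family of maximal cubes $R$ with $\av gR>2^i$. For
$Q\in\F_{\nu,i}$, each cube $P$ forming $H_{Q,\nu}$ has $\av gP>s_Q\ge2^i$ and
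so lies in a member of $\mathcal R_i$. We claim that, for $R\in\mathcal R_i$,
\begin{equation}\label{claim}
\sum_{Q\in\F_{\nu,i}}|H_Q\cap R|
\lesssim|R|\sum_{j\ge0}\min\{1,2^{n(|\nu|-j)}\}\lesssim(1+|\nu|)|R|.
\end{equation}
If $Q\supset R$ and $H_Q$ meets $R$, then $d_Q=2^{-j}\ell(R)$ for some
$j\ge0$, and \eqref{HQ} gives $|H_Q\cap R|\le|R|\min\{1,2^{n(|\nu|-j)}\}$.
By \eqref{dQ} and $b\ne0$, each $j$ arises from at most $1+1/|b|$ such cubes
$Q$. If $Q\subsetneq R$, then $d_Q=2^{-j}\ell(Q)$ for some $j\ge0$, and
$|H_Q|\le|Q|\min\{1,2^{n(|\nu|-j)}\}$. By \eqref{dQ} and $b\ne1$, each $j$
arises from at most $1+1/|b-1|$ generations of subcubes of $R$. This proves
\eqref{claim}.

By \eqref{gain}, \eqref{claim}, and the boundedness of $\M$ on $L^p$,
$$
\sum_Qh_Q^p|G_Q|^{1-\frac pn}
\lesssim\sum_\nu2^{-\eta|\nu|}(1+|\nu|)\sum_i2^{ip}
|\{\M(g\one_{Q_0})>2^i\}|\lesssim\int_{Q_0}g^p.
$$

In the two remaining cases $p=1$. Write $c_Q:=|G_Q|^{1-1/n}$, and let
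$\pi_s(Q)$ be the perimeter of $\{f>s\}$ in the interior of $Q$. One of
$Q\cap\{f>m_Q+h_Q\}$ and $Q\cap\{f<m_Q-h_Q\}$ has measure at least $|G_Q|/2$.
Accordingly, let $I_Q$ be $(m_Q,m_Q+h_Q)$ or $(m_Q-h_Q,m_Q)$. For $s\in I_Q$,
both $Q\cap\{f>s\}$ and $Q\cap\{f\le s\}$ have measure at least $|G_Q|/2$.
The relative isoperimetric inequality gives
\begin{equation}\label{iso}
c_Q\lesssim\pi_s(Q)\quad\text{for }s\in I_Q.
\end{equation}
For $n=1$, this just says that the perimeter is at least $1$.

\emph{Case 2) $p=1$ and $b>1$.} Call $R$ \emph{heavy} if
$\av gR>t_R/(8C_0)$. Since $h_Qc_Q\le t_Q|Q|$ and $\beta>0$, a heavy cube $R$
satisfies $\sum_{Q\subset R}h_Qc_Q\lesssim t_R|R|\lesssim\int_Rg$. Summing over
the maximal heavy cubes disposes of all cubes contained in a heavy one.

For any other $Q$, let $F_Q:=\{x\in Q:\ h_Q/2<|f(x)-m_Q|<h_Q\}$. Integrate
\eqref{iso} over the half of $I_Q$ away from $m_Q$. The coarea formula gives
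$h_Qc_Q\lesssim\int_{F_Q}g$. If $P\subset Q$ are two such cubes, then no cube
between them is heavy, and \eqref{tele} gives $|m_P-m_Q|\le h_Q/4$. Hence
$F_P\cap F_Q\ne\emptyset$ forces $h_P>h_Q/4$, and so $\ell(P)>\ell(Q)/4$.
Each point thus lies in at most two of the sets $F_Q$, and we can sum over $Q$.

\emph{Case 3) $p=1$ and $b<0$.} It suffices to sum over a finite family $\F$.
Let $v_Q:=\ell(Q)^{b/2}c_Q$. Call $Q\in\F$ \emph{good} if
$\sum_{P\in\mathcal P}v_P\le v_Q$ for every family $\mathcal P\subset\F$ of
disjoint proper subcubes of $Q$. By induction from the smallest cubes,
$v_Q\le\sum_{P\subset Q,\,P\text{ good}}v_P$ for all $Q\in\F$. Since $b<0$,
\begin{equation}\label{good}
\sum_{Q\in\F}h_Qc_Q\le\sum_{P\text{ good}}h_Pc_P\sum_{Q\supset P}
\left[\frac{\ell(Q)}{\ell(P)}\right]^{b/2}\lesssim\sum_{P\text{ good}}h_Pc_P.
\end{equation}
If $Q$ is good, its descendants $P\in\F$ of generation $j$ satisfy
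$\sum_Pc_P\le2^{jb/2}c_Q$. Thus $\sum_{P\in\F,\,P\subset Q}c_P\lesssim c_Q$.
Fix $s\in\R$, and apply this bound and \eqref{iso} to the maximal good cubes
$Q$ with $s\in I_Q$. These are disjoint, so
$$
\sum_{P\text{ good}}c_P\one_{I_P}(s)\lesssim\pi_s(Q_0).
$$
Integrating in $s$ and using $|I_P|=h_P$ and the coarea formula, we bound the
right-hand side of \eqref{good} by a constant times $\int_{Q_0}g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fs}]
If $p>q_*$, use Lemma \ref{point} with $r\in(q_*,p)$ and the Fefferman--Stein
inequality. Let $p=q_*$. We claim that
\begin{equation}\label{Sp}
(S^\alpha_\lambda f)^p\lesssim\sum_{Q\in\D^\alpha}t_Q^pa_Q^{1-\frac pn}\one_Q
=\sum_{Q\in\D^\alpha}\frac{\sigma_Q}{|Q|}\one_Q,
\qquad\sigma_Q:=h_Q^p|G_Q|^{1-\frac pn}.
\end{equation}
If $p=\frac{nq}{n+q}$, this follows from $\frac pq=1-\frac pn<1$. Otherwise
$p=1$ and we can pick $s>q$ with $s(1-\frac1n)\le1$. The number
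$A:=\sup_{x\in Q\in\D^\alpha}t_Qa_Q^{1-1/n}$ then satisfies
$a_Q\le\min\{1,(A/t_Q)^s\}$ for $x\in Q\in\D^\alpha$. So \eqref{geo} gives
$S^\alpha_\lambda f(x)\lesssim A$, which implies \eqref{Sp}.

Let $\F\subset\D^\alpha$ be finite and $t>0$. The maximal cubes $Q\in\F$ with
$\av wQ>t$ are disjoint and lie in $\{\M w>t\}$. Since $\gamma$ is regular,
Theorem \ref{pack} applies to each of them. Hence
$$
\sum_{Q\in\F}\sigma_Q\av wQ
=\int_0^\infty\sum_{Q\in\F,\,\av wQ>t}\sigma_Q\,dt
\lesssim\int_0^\infty\int_{\{\M w>t\}}g^p\,dx\,dt=\int g^p\M w.
$$
Thus $\int(S^\alpha_\lambda f)^pw\lesssim\int g^p\M w$ uniformly in $\lambda$.
Lemma \ref{disc} and summation over $\alpha$ and $j$ complete the proof.
\end{proof}

\begin{proposition}\label{upper}
Under Assumption \ref{ass}, $[f]_{X(\Rn)}\lesssim\|\,|\nabla f|\,\|_X$ for any
$f\in W^{1,1}_\loc(\Rn)$.
\end{proposition}

\begin{proof}
Under (H1), combine Lemmas \ref{point} and \ref{transfer}(i). Under (H2),
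combine Theorem \ref{fs} and Lemma \ref{transfer}(ii).

Under (H3) we use the classical Lipschitz truncation. Let $p:=q_*$, and fix
$s>0$ with $I:=\int_{\{g>s\}}g^p<\infty$. The set $O:=\{\M g>2s\}$ satisfies
$|O|\lesssim s^{-1}\int_{\{g>s\}}g\le s^{-p}I$. By \eqref{tele}, $f$ is
$Cs$-Lipschitz on the set of its Lebesgue points outside $O$. Let $f_1$ be a
$Cs$-Lipschitz extension to $\Rn$ and $f_2:=f-f_1$. Then
$|\nabla f_2|\le(g+Cs)\one_O$ almost everywhere, so
$\int|\nabla f_2|^p\lesssim I$. By \eqref{elem} and Theorem \ref{fs},
$$
\Phi_\lambda f\lesssim s+\Phi_{\lambda/2}f_2\quad\text{and}\quad
\int(\Phi_{\lambda/2}f_2)^p\lesssim I.
$$
Now apply Lemma \ref{transfer}(iii) to a constant multiple of $\Phi_\lambda f$.
\end{proof}

\subsection{Upper Estimate on Domains and Proof of Theorem \ref{main}}

An open set $U\ne\Rn$ has a Whitney decomposition into closed dyadic cubes $W$
with $\ell(W)\sim\dist(W,\Rn\setminus U)$, such that the cubes $10W$ lie in $U$
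and have bounded overlap, and the sides of touching cubes differ by a factor at
most $4$. There is a smooth partition of unity $\{\varphi_W\}$ on $U$ such that
$|\nabla\varphi_W|\lesssim1/\ell(W)$ and $\varphi_W$ vanishes on the cubes
that do not touch $W$.

We need a pointwise bound for the extension operator of Jones. From
\cite[Theorem 1]{jones} we use only that an $(\varepsilon,\infty)$-domain is a
$W^{1,1}$-extension domain, so that restrictions of $C^\infty_{\rm c}(\Rn)$
functions are dense in $W^{1,1}(\Omega)$.

\begin{lemma}\label{ext}
Let $\Omega\ne\Rn$ be an $(\varepsilon,\infty)$-domain. There is an operator
$T$ as in Lemma \ref{avg}{\rm(i)} such that any bounded
$f\in W^{1,1}_\loc(\Omega)$ with $g:=|\nabla f|\one_\Omega\in L^1_\loc(\Rn)$
has an extension $F\in W^{1,1}_\loc(\Rn)$ with $|\nabla F|\lesssim g+Tg$.
\end{lemma}

\begin{proof}
Let $d(z):=\dist(z,\partial\Omega)$ and $D:=\operatorname{diam}\Omega$. For
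$x\in\Omega$ and a finite $r\in(0,D]$, choose $y\in\Omega$ with
$|x-y|\ge r/3$. A point $z$ on the curve from $x$ to $y$ with $|x-z|=r/6$
satisfies $d(z)\ge\varepsilon r/12$. In particular, $|\partial\Omega|=0$ by
the Lebesgue density theorem.

Decompose $U:=\Rn\setminus\overline\Omega$ into Whitney cubes. If $\ell(W)<D$,
the above gives a ball $B_W$ with radius comparable to $\ell(W)$,
$2B_W\subset\Omega$, and $\dist(B_W,W)\lesssim\ell(W)$. For all $W$ with
$\ell(W)\ge D$, let $B_W$ be one fixed ball with radius comparable to $D$ and
$2B_W\subset\Omega$. Define $F:=f$ on $\Omega$ and
$F:=\sum_W\av f{B_W}\varphi_W$ on $U$. For a large $K=K(n,\varepsilon)$, let
$$
S_W:=\{z\in\Omega\cap KW:\ d(z)\ge\ell(W)/K\},\qquad
Tg:=\sum_W\frac{\one_W}{|KW|}\int_{S_W}|g|.
$$
If $z\in S_W$, then $\ell(W)\sim d(z)$ and $\dist(z,W)\lesssim d(z)$. So the
sets $S_W$ have bounded overlap.

Suppose that $W$ and $W'$ touch and $B_W\ne B_{W'}$. Then both radii are
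comparable to $\ell(W)$. The curve joining the centers has length
$\lesssim\ell(W)$, and $d\gtrsim\ell(W)$ along it. Hence the two balls are
linked inside $S_W$ by a bounded number of balls of comparable size, with
consecutive balls overlapping in a set of comparable measure. The Poincar\'e
inequality gives
$|\av f{B_W}-\av f{B_{W'}}|\lesssim\ell(W)^{1-n}\int_{S_W}g$. Therefore
$|\nabla F|\lesssim Tg$ on $U$.

It remains to check that $F\in W^{1,1}(B)$ for any ball $B$. The restriction
$F|_B$ depends only on the values of $f$ in a bounded set. After multiplying
by a cutoff function, we may thus assume $f\in W^{1,1}(\Omega)$. Choose
$f_k\in C^\infty_{\rm c}(\Rn)$ converging to $f$ in $W^{1,1}(\Omega)$, and let
$F_k$ be the extension of $f_k|_\Omega$. On $U$, the function $F_k-f_k$ has
bounded gradient and is $O(\dist(\cdot,\Omega))$. So $F_k$, set equal to $f_k$
on $\partial\Omega$, is Lipschitz. Since $T$ is bounded on $L^1$, the gradients
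$\nabla F_k$ converge in $L^1(\Rn)$. Finally, $F_k\to F$ in $L^1(B)$, because
the balls $B_W$ with $\ell(W)<D$ have bounded overlap and $|B_W|\sim|W|$,
while only finitely many other cubes contribute on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both lower estimates in (i) are contained in Theorem \ref{lower}. Let
$f\in\dot W^{1,X}(\Omega)$. Apply Lemmas \ref{ext} and \ref{avg}(i) and
Proposition \ref{upper} to the truncations of $f$, and then use \eqref{fatou}.
This gives
\begin{equation}\label{up}
[f]_{X(\Omega)}\lesssim\|\,|\nabla f|\,\|_{X(\Omega)}.
\end{equation}

Now let $\|Df\|_{X(\Omega)}<\infty$ and $\delta:=2^{-j}$. Take a Whitney
decomposition of $\Omega$ and cut each cube of side larger than $\delta$ into
cubes of side $\delta$; if $\Omega=\Rn$, take a grid of side $\delta$. With the
corresponding partition of unity, let $f_j:=\sum_W\av fW\varphi_W$. Then
$f_j\to f$ almost everywhere, and the Poincar\'e inequality gives
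$|\nabla f_j|\lesssim|Df|(9W)/|W|$ on $W$. Choose continuous $\chi_W$ with
$\one_{9W}\le\chi_W\le\one_{10W}$. For $0\le w\in X'$, the definition of
$\|Df\|_{X(\Omega)}$, applied to finite partial sums, yields
$$
\int_\Omega|\nabla f_j|w\lesssim\int_\Omega\sum_W\av wW\chi_W\,d|Df|
\le\|Df\|_{X(\Omega)}\Big\|\sum_W\av wW\one_{10W}\Big\|_{X'}
\lesssim\|Df\|_{X(\Omega)}\|w\|_{X'},
$$
where the last step is Lemma \ref{avg}(i). Thus
$\|\,|\nabla f_j|\,\|_{X(\Omega)}\lesssim\|Df\|_{X(\Omega)}$. By \eqref{up}
and \eqref{fatou}, $[f]_{X(\Omega)}\lesssim\|Df\|_{X(\Omega)}$, which proves (i).

Part (ii) follows from \eqref{up}, Lemma \ref{avg}(ii), and Theorem \ref{lower}.
\end{proof}

\subsection{Necessity of the Assumptions}

\begin{theorem}\label{ri}
Let $X$ be a rearrangement-invariant ball Banach function space,
$q\in(0,\infty)$, and $\gamma\ne0$. The following statements are equivalent.
\begin{enumerate}
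\item[\rm(i)] $[f]_{X(\Rn)}\lesssim\|\,|\nabla f|\,\|_X$ for all compactly
supported Lipschitz functions $f$.
\item[\rm(ii)] Either $\gamma$ is regular and $X$ is $q_*$-monotone, or
$\gamma$ is exceptional and $\M$ is bounded on $X^{1/q_*}$.
\item[\rm(iii)] The conclusion of Theorem \ref{main}{\rm(i)} holds on $\Rn$
and on all $(\varepsilon,\infty)$-domains.
\end{enumerate}
If they hold, then the finiteness of $[f]_{X(\Rn)}$ characterizes
$\dot W^{1,X}(\Rn)$ if and only if $\|\one_E\|_X/|E|\to\infty$ as $|E|\to0^+$.
\end{theorem}

The proof glues together rescaled copies of a few test functions. A
\emph{block} is a triple $(\psi,\tau,B)$, where $B$ is a ball,
$\psi\not\equiv0$ is $1$-Lipschitz and supported in $B$, and $\tau>0$. For a
block, write $v:=|\{\nabla\psi\ne0\}|$ and $\Psi:=\Phi_{\tau,B}\psi$.

\begin{lemma}\label{glue}
Let $g=\sum_ja_j\one_{E_j}$ be a finite sum, with $a_j>0$ and disjoint sets
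$E_j$ of finite positive measure, and let $(\psi_j,\tau_j,B_j)$ be blocks.
There are $\lambda>0$ and a compactly supported Lipschitz function $f$ such
that, for any $s>0$,
$$
d_{|\nabla f|}(s)\le d_g(s)\quad\text{and}\quad
d_{\Phi_\lambda f}(s)\ge\frac12\sum_j\frac{|E_j|}{v_j}d_{\Psi_j}(s/a_j).
$$
\end{lemma}

\begin{proof}
Define $R_j$ by $\lambda R_j^\beta=a_j\tau_j$. Since $\beta\ne0$, we can
choose $\lambda$ so that $R_j^nv_j\le|E_j|$ for all $j$. The gradient of
$\widetilde\psi_j:=a_jR_j\psi_j(\cdot/R_j)$ is bounded by $a_j$ and vanishes
outside a set of measure $R_j^nv_j$. A change of variables gives
$\Phi_{\lambda,\widetilde B_j}\widetilde\psi_j(R_jx)=a_j\Psi_j(x)$, where
$\widetilde B_j:=\{R_jx:\ x\in B_j\}$. For each $j$, take
$\lfloor|E_j|/(R_j^nv_j)\rfloor$ translates of $\widetilde\psi_j$, placed so
that all the translated balls are disjoint, and let $f$ be their sum.
\end{proof}

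\begin{lemma}\label{blocks}
Let $p:=q_*$. There is $c=c(n,q,\gamma)>0$ for which the inequality
\begin{equation}\label{block}
d_\Psi(cs)\ge cv\,s^{-p}
\end{equation}
holds in the following situations.
\begin{enumerate}
\item[\rm(i)] If $p>1$ and $s\in(0,1]$, then some block satisfies \eqref{block}.
\item[\rm(ii)] If $\gamma$ is exceptional, then, for arbitrarily small
$\eta>0$, a single block satisfies \eqref{block} for all $s\in[\eta,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p>1$, so that $\frac np=1+\frac nq$. For $L\ge1$, take
$\psi(x):=(1-|x|)_+$, $B:=B(0,4L)$, and $\tau:=\frac124^{-|b|}L^{-b}$. If
$2L\le|x|\le3L$ and $|y|<\frac12$, then
$|\psi(x)-\psi(y)|>\frac12\ge\tau|x-y|^b$. Hence
$\Psi\gtrsim\tau L^{(\gamma-n)/q}\sim L^{-n/p}$ on a set of measure comparable
to $L^n$. This is (i) with $s=L^{-n/p}$. If $\gamma=-q$, then $b=0$ and $\tau$
does not depend on $L$. Since $\Psi$ increases with $B$, (ii) follows for $p>1$.

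It remains to prove (ii) when $p=1$ and $b\in[0,1)$. We choose a nondecreasing
piecewise affine function $u$ which equals $0$ on $(-\infty,0]$ and $1$ on
$[1,\infty)$, and whose slope takes only the values $0$ and $1/\eta$. We also
choose a set of admissible lengths $r\le1$. For each of them there will be
disjoint intervals $I\subset[0,1]$ of length $r$ and total length $r^{1-b}$,
across each of which $u$ increases by $r^b$.

If $b=0$, let $u(t):=\min\{1,t_+/\eta\}$, $r\in[\eta,1]$, and $I:=[0,r]$. If
$b\in(0,1)$, let $\rho:=2^{-1/b}$, and let $u$ be the $N$th piecewise affine
approximation of the Cantor function with ratio $\rho$. Then
$\eta=\rho^{N(1-b)}$. We take $r=\rho^j$, $0\le j\le N$, and the $2^j$
intervals of generation $j$.

Let $\psi(x):=\eta u(5-|x|)$, $B:=B(0,9)$, and $\tau:=\eta/8$. Then
$v\sim\eta$. If $5-|x|\in I$, then $|u(5-|x|)-u(t)|\ge r^b/2$ for all $t$ on one
side of $I$. So, for all $y$ in one of the two balls $B(x\pm2rx/|x|,r)$,
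$$
r<|x-y|<3r\quad\text{and}\quad|\psi(x)-\psi(y)|\ge\eta r^b/2>\tau|x-y|^b.
$$
Thus $\Psi\gtrsim s:=\eta r^{b-1}$ on a set of measure comparable to
$r^{1-b}\sim v/s$. Every number in $[\eta,1]$ is comparable to such an $s$,
uniformly in $\eta$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ri}]
By Theorem \ref{main}, (ii) implies (iii), and (iii) clearly implies (i).
Assume (i) and let $p:=q_*$. Dilations are bounded on rearrangement-invariant
spaces. So, for $f$, $\lambda$, and $g$ as in Lemma \ref{glue}, and any $K\ge1$,
\begin{equation}\label{dil}
d_u(s)\le Kd_{\Phi_\lambda f}(s/K)\ \text{for all }s>0
\quad\text{implies}\quad\|u\|_X\le C_K\|g\|_X.
\end{equation}

\emph{Case 1) $\gamma$ is exceptional.} Let $g=\sum_ja_j\one_{E_j}$, and use
the block from Lemma \ref{blocks}(ii) for every $j$. For
$s\ge s_0:=\eta\max_ja_j$, the weak $(1,1)$ inequality for $\M$ gives
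$$
d_{\M_pg}(2s)\lesssim s^{-p}\int_{\{g>s\}}g^p
=\sum_{a_j>s}|E_j|\left(\frac{a_j}s\right)^p
\lesssim\sum_j\frac{|E_j|}vd_\Psi(cs/a_j)\lesssim d_{\Phi_\lambda f}(cs).
$$
Hence \eqref{dil} applies to $u:=\M_pg\cdot\one_{\{\M_pg>2s_0\}}$, with $K$
independent of $g$ and $\eta$. Letting $\eta\to0$, we obtain
$\|\M_pg\|_X\lesssim\|g\|_X$. By monotone convergence, this extends to all
$g\in X$.

\emph{Case 2) $\gamma$ is regular.} By Remark \ref{mono}, we may assume $p>1$.
Let $u$ and $g$ satisfy \eqref{tail}, and let $0\le u_0\le u/2$ be a simple
function with bounded support. Each positive value $s$ of $u_0$ satisfies
$\int_{\{u_0\ge s\}}u_0^p<\int_{\{g>s\}}g^p$. So there is a simple function
$0\le g_0\le g$ with bounded support such that
$\int_{\{u_0\ge s\}}u_0^p\le\int_{\{g_0\ge s\}}g_0^p$ for these finitely many $s$.

Go through the values of $u_0$ in decreasing order, and match the mass of
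$u_0^p$ at each value with unused mass of $g_0^p$ at values at least as large.
This produces finitely many disjoint sets $F_j$, disjoint sets $E_j$, and
numbers $0<a_j'\le a_j$ with
$$
u_0=\sum_ja_j'\one_{F_j},\qquad\sum_ja_j\one_{E_j}\le g,\qquad
(a_j')^p|F_j|=a_j^p|E_j|.
$$
Apply Lemma \ref{glue} to $\sum_ja_j\one_{E_j}$, using the blocks from Lemma
\ref{blocks}(i) with $s=a_j'/a_j$. For any $s>0$,
$$
d_{u_0}(s)=\sum_{a_j'>s}|E_j|\left(\frac{a_j}{a_j'}\right)^p
\lesssim\sum_{a_j'>s}\frac{|E_j|}{v_j}d_{\Psi_j}(ca_j'/a_j)
\lesssim d_{\Phi_\lambda f}(cs).
$$
By \eqref{dil}, $\|u_0\|_X\lesssim\|g\|_X$. Letting $u_0\uparrow u/2$ shows
that $X$ is $p$-monotone. Thus (ii) holds.

For the last assertion, recall that $\|\one_E\|_X\|\one_E\|_{X'}=|E|$. So the
stated condition is \eqref{ac}, and it is sufficient by Theorem \ref{main}(ii).
If it fails, then $\|\one_E\|_X\lesssim|E|$. The gradients of
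$f_k(x):=\min\{1,k(1-|x|)_+\}$ are then bounded in $X$. By (i) and
\eqref{fatou}, $[\one_{B(0,1)}]_{X(\Rn)}<\infty$, although
$\one_{B(0,1)}\notin W^{1,1}_\loc(\Rn)$.
\end{proof}

\section{Applications to Specific Function Spaces}\label{s4}

In this section, $q\in(0,\infty)$, $\gamma\ne0$, and $\Omega$ is $\Rn$ or an
$(\varepsilon,\infty)$-domain.

\subsection{Lebesgue Spaces and Lorentz Spaces}

\begin{theorem}\label{lorentz}
Let $X:=L^{r,\tau}$, where $r\in(1,\infty)$ and $\tau\in[1,\infty]$, or
$r=\tau\in\{1,\infty\}$. Then \eqref{bsvy} holds for all
$f\in\dot W^{1,X}(\Rn)$ if and only if
$$
r>q_*,\quad\text{or}\quad r=\tau=q_*\text{ and }\gamma\text{ is regular}.
$$
In these cases it also holds on $\Omega$ and, if $r>1$, the finiteness of
$[f]_{X(\Omega)}$ characterizes $\dot W^{1,X}(\Omega)$.
\end{theorem}

\begin{proof}
Let $p:=q_*$. If $r>p$, then (H1) holds. The space $L^p$ is $p$-monotone, but
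$\M$ is unbounded on $L^1$. So Theorem \ref{ri} settles the case $r=\tau=p$.

In the other cases, it suffices to show that $X$ is not $p$-monotone. Indeed,
(H1) implies $p$-monotonicity, by Theorems \ref{main} and \ref{ri} with
$\gamma=1$. A $p$-monotone space lies in $L^p_\loc$ by Lemma \ref{avg}(ii),
which excludes $r<p$ and $r=p<\tau$. It also contains $L^p\cap L^\infty$, as one
sees by taking $g:=\|u\|_\infty\one_B$ with a large ball $B$ in \eqref{tail}.
This excludes $r=p>\tau$. The last assertion follows from Theorem \ref{main}.
\end{proof}

\begin{remark}
In particular, let $X=L^p$, $1\le p<n$, and $q=\frac{np}{n-p}$. Then
\eqref{bsvy} holds exactly for $\gamma\ne-q$ if $p>1$, and exactly for
$\gamma\notin[-q,0)$ if $p=1$. The case $\tau=1<r$ of Theorem \ref{lorentz}
was left open in \cite[Section 4]{zyy}.
\end{remark}

\subsection{Orlicz Spaces}

\begin{theorem}
Let $\Theta:[0,\infty)\to[0,\infty)$ be convex and vanish exactly at $0$, and
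let $X:=L^\Theta$. Let $n(1-\frac1q)\le1$ and $\gamma\notin[-q,0]$. Then
\eqref{bsvy} holds for all $f\in W^{1,1}_\loc(\Omega)$. The finiteness of
$[f]_{X(\Rn)}$ characterizes $\dot W^{1,X}(\Rn)$ if and only if
$\Theta(t)/t\to\infty$ as $t\to\infty$, and in that case the characterization
also holds on $\Omega$.
\end{theorem}

\begin{proof}
Here $q_*=1$, $\gamma$ is regular, and $\|\one_E\|_X=1/\Theta^{-1}(1/|E|)$.
Apply Remark \ref{mono} and Theorems \ref{main} and \ref{ri}.
\end{proof}

\begin{remark}
This addresses the case of lower type $1$ left open in \cite[Section 4]{zyy}.
For example, when $q=1$, the Sobolev space built on $L\log L$ is characterized
for every $\gamma\notin[-1,0]$. For $\gamma\in[-1,0)$, formula \eqref{bsvy}
fails in this space by Theorem \ref{ri}, since $\M$ is unbounded on it.
\end{remark}

\subsection{Weighted Lebesgue Spaces}

\begin{theorem}
Let $r\in[q_*,\infty)$, $w\in A_{r/q_*}$, and $X:=L^r_w$. If $r=q_*$, assume
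that $\gamma$ is regular. Then the conclusion of Theorem \ref{main}{\rm(i)}
holds. If $r>1$, the finiteness of $[f]_{X(\Omega)}$ characterizes
$\dot W^{1,X}(\Omega)$. If $r=1$ and $\Omega=\Rn$, this characterization fails
for every $w\in A_1$.
\end{theorem}

\begin{proof}
If $r>q_*$, then (H1) holds, and if $r=q_*$, then (H2) holds. Let $r=1$. A
continuous $\phi\ge0$ with $\|\phi\|_{X'}\le1$ satisfies $\phi\le w$ almost
everywhere, and hence $\phi\le\M w$ everywhere. Thus $\|D\one_{B(0,R)}\|_{X(\Rn)}$
is at most the integral of $\M w$ over $\partial B(0,R)$. This is finite for
almost every $R$, because $\M w\in L^1_\loc(\Rn)$.
\end{proof}

The last assertion gives a negative answer to the question on $r=1$ in
\cite[Section 4]{zyy}. We end by showing that the necessity in Theorem
\ref{ri} does not extend to all ball Banach function spaces. An analogous
phenomenon for lifted sharp maximal operators is noted in \cite{gyyz}.

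\begin{proposition}\label{example}
Let $n\ge2$ and $q<\frac n{n-1}$. There are $r>1$ and a weight $w\notin A_r$
such that \eqref{bsvy} holds in $X:=L^r_w$ on $\Rn$ for every $\gamma\ne0$.
This space satisfies none of {\rm(H1)--(H3)}.
\end{proposition}

\begin{proof}
Choose $s\in(\max\{1,q\},\frac n{n-1})$. Let $\theta:=\frac ns+1-n>0$,
$w(x):=(1+|x|)^\theta$, and $r\in(1,1+\frac\theta n)$. Then $w\notin A_r$, so
averages over cubes are not uniformly bounded on $X$. By Lemma \ref{avg}(i),
Assumption \ref{ass} fails.

Let $f\in W^{1,1}_\loc(\Rn)$ and $g:=|\nabla f|$. The annuli
$U_j:=\{2^{-j-1}\le|x|<2^{-j}\}$ are connected, so the Sobolev--Poincar\'e
inequality gives
$$
\|f-\av f{U_j}\|_{L^s(U_j)}+2^{-jn/s}|\av f{U_j}-\av f{U_{j+1}}|
\lesssim2^{-j\theta}\int_{U_j\cup U_{j+1}}g.
$$
Sum over $j\ge0$ and rescale. For $B:=B(0,R)$, we obtain
$$
\frac1R\inf_{c\in\R}\av{|f-c|^s}B^{1/s}
\lesssim\frac1{|B|}\int_Bg(x)\left(\frac{|x|}R\right)^\theta dx
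\le\frac{\int_Bgw}{\int_Bw},
$$
since $|x|/R\le(1+|x|)/(1+R)$ on $B$. Any cube either lies in such a ball of
comparable size, or lies in a ball of comparable size on which $w$ is
comparable to a constant. Hence \eqref{sharp} gives
$$
\Phi_\lambda f(x)\lesssim\sup_{B\ni x}\frac{\int_Bgw}{\int_Bw}
$$
for almost every $x$. Since $w$ is doubling, this maximal operator is bounded
on $L^r_w$. The lower estimate is Theorem \ref{lower}.
\end{proof}

\end{document}
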